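\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}^{n+1}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\del}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Inverse mean curvature flow of complete hypersurfaces]
{On the inverse mean curvature flow of complete hypersurfaces in hyperbolic space}
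\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inverse mean curvature flow of non-compact hypersurfaces of $\Hy$ with an arbitrary boundary at infinity. Every complete, weakly mean convex hypersurface which is star-shaped with respect to a ball, and in particular the boundary of every smooth convex domain, flows smoothly for all time. No curvature bounds are assumed. The solution is unique if its boundary at infinity is held fixed, and need not be unique otherwise. For arbitrary initial domains we show that the weak flow is smooth beyond a dimensional distance from the convex hull, and that the rescaled leaves converge to a conformal metric on the complement of the limit set. In particular we obtain long time existence and an asymptotic profile for hypersurfaces with two points at infinity, a problem left open by Bourni, Espinar and Mishra. The proofs combine Aleksandrov reflection, a small perturbation theorem and a conformal sliding argument.
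\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study the motion of complete, properly embedded hypersurfaces $M_t=\del\Omega_t$ of the hyperbolic space $\Hy$, $n\geq2$, by
\begin{equation}\label{eq:flow}
\del_tx=\frac1H\,\nu,
\end{equation}
where $\nu$ is the unit normal pointing out of $\Omega_t$ and $H=\kappa_1+\dots+\kappa_n$ is the mean curvature. The induced metric of $M_t$ is $g_t$. The \emph{ideal boundary} $\del_\infty S$ of a set $S\subset\Hy$ consists of its accumulation points on the sphere at infinity $\Sp^n$. The initial data are always of the following kind.

\begin{ass}\label{ass}
$\Omega\subset\Hy$ is a non-empty open set with smooth boundary $M_0$, and $\Lambda=\del_\infty\Omega$ is not all of $\Sp^n$. We write $D=\Sp^n\setminus\Lambda$.
\end{ass}

No regularity is required of the closed set $\Lambda$, and the curvature of $M_0$ may grow at any rate.

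If $M_0$ is closed, star-shaped and has $H>0$, then \eqref{eq:flow} has a solution for all time by the work of Gerhardt \cite{Gerhardt}; see also Ding \cite{Ding}. The metrics $e^{-2t/n}g_t$ converge to a conformal metric on $\Sp^n$, which need not be round \cite{HungWang}. Our first main result removes the compactness assumption.

\begin{thm}\label{thm:smooth}
Suppose that $\Omega$ is star-shaped with respect to every point of some ball and that $H\geq0$ on $M_0$. Then the following hold.
\begin{enumerate}[(i)]
\item There is a smooth solution $M_t=\del\Omega_t$, $0<t<\infty$, of \eqref{eq:flow} with $\del_\infty\Omega_t=\Lambda$. The $M_t$ are complete radial graphs over $D$, and they converge to $M_0$ in $C^{1,\alpha}_{\rm loc}$, $0<\alpha<1$, as $t\to0$.
\item Every smooth or weak flow from $\Omega$ coincides with this one for as long as the ideal boundary of the evolving domain is $\Lambda$.
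\item As $t\to\infty$, the metrics $e^{-2t/n}g_t$ converge in $C^\infty_{\rm loc}(D)$ to a metric which is conformal to the round one.
\end{enumerate}
In particular, this applies to every smooth convex domain $\Omega\neq\Hy$.
\end{thm}

For general initial data one has to flow through singularities, and we use the weak solutions of Huisken and Ilmanen \cite{HI1}. A weak flow is described by its arrival time $u$, so that $M_t=\del\{u<t\}$; see Definition \ref{def:flow}. We say that $\Omega$ is \emph{thick} in a set $K$ if there are $a,A>0$ such that every point of $K$ lies within distance $A$ of the centre of a ball of radius $a$ contained in $\Omega$.

\begin{thm}\label{thm:weak}
Let $K\supset\Omega$ be a closed convex set with $\del_\infty K=\Lambda$, for instance the closed convex hull of $\Omega$, and let $d=\dist(\cdot,K)$. There is a largest weak flow $u\colon\Hy\to[0,\infty)$ from $\Omega$, and $\del_\infty\{u\leq t\}=\Lambda$ for all $t\geq0$. It has the following properties, where $R$ and $c$ depend only on $n$.
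\begin{enumerate}[(i)]
\item In $\{d>R\}$ the function $u$ is smooth, $\nabla u\neq0$, and the principal curvatures of the leaves satisfy $|\kappa_i-1|\leq ce^{-2d}$.
\item The function $e^{-u/n}$ extends smoothly to a neighbourhood of $D$ in the closed Poincar\'e ball and vanishes exactly to first order on $D$. Consequently $e^{-2t/n}g_t$ converges locally smoothly to a conformal metric $\gamma$ on $D$.
\item If $\Omega$ is thick in $K$, then for all large $t$ the leaf $M_t$ is a smooth complete hypersurface which meets every geodesic ray normal to $K$ exactly once. We have $\sup_{M_t}|\kappa_i-1|=O(e^{-2t/n})$, and $\gamma$ is complete and has bounded geometry.
\end{enumerate}
\end{thm}

Expanding spheres show that the rate in (i) is optimal.

As far as we know, long time existence for non-compact data in $\Hy$ without symmetry has been obtained only when $\Lambda$ is a point. Allen \cite{Allen} treated graphs over a horosphere for which the height, the gradient, the second fundamental form and $1/H$ are bounded. Bounded graphs with bounded gradient are star-shaped with respect to any unit ball lying deep enough in the horoball, so Theorem \ref{thm:smooth} applies to them without the last two bounds. Bourni, Espinar and Mishra \cite{BEM} recently developed Aleksandrov reflection for level set flows with one or two points at infinity. With two points they obtain a gradient estimate over a cylinder, and they state long time existence and the existence of a non-trivial asymptotic profile as open problems. The next theorem answers both questions. We use the coordinates
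\begin{equation}\label{eq:cyl}
d\varrho^2+\cosh^2\!\varrho\,d\ell^2+\sinh^2\!\varrho\,g_{\Sp^{n-1}}
\end{equation}
around a geodesic, where $\varrho$ is the distance to it.

\begin{thm}\label{thm:two}
Suppose that $\{\varrho<a\}\subset\Omega\subset\{\varrho<b\}$ for some $0<a<b$. Then there is exactly one weak flow from $\Omega$ which keeps its two ideal points, and acquires no others, for all time. For large $t$ its leaves are smooth, strictly convex graphs $\varrho=\varrho_t$ over $\R\times\Sp^{n-1}$, and
\[
\sup\big|\varrho_t-\tfrac tn-f\big|=O(e^{-2t/n})
\]
for a smooth function $f$ which is bounded together with each of its derivatives. In general $f$ is not rotationally symmetric.
\end{thm}

For bounded $\Omega$, eventual smoothness of the weak flow in $\Hy$ was proved by Harvie \cite{Harvie} for $n+1\leq7$; see also \cite{ShiZhu} and the recent preprint \cite{Eventual}. The strategy, which goes back to \cite{HI2}, is to wait until a whole leaf is star-shaped and to restart the classical flow from there. An unbounded leaf need never leave the convex hull of $\Omega$, so our argument has to be local. Reflections show that the leaves are close to horospheres far from $K$. Reflection for curvature flows is due to Chow and Gulliver \cite{ChowGulliver}, and it was used in $\Hy$ in \cite{BEM,Harvie}. We then show that the leaves also move almost like horospheres, and we apply Wang's parabolic version \cite{Wang} of Savin's small perturbation theorem \cite{Savin}. That theorem does not allow for jumps, however small. We therefore carry out the reflection on the elliptic regularization of the flow, where Hopf's lemma produces smooth graphs in $\Hy\times\R$. Uniqueness in Theorem \ref{thm:smooth} comes from the Euclidean dilations of the Poincar\'e ball. They turn a star-shaped solution into strict barriers which cannot be touched at infinity.

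The results have two limitations. We prove uniqueness only in the situations of Theorems \ref{thm:smooth} and \ref{thm:two}. Also, our weak flows are the variational ones of \cite{HI1}. They include the smooth flows which sweep out the complement of $\Omega$, but we do not compare them with the level set formulation of \cite{BEM}.

The Euclidean picture is different. There, non-compact convex solutions were constructed by Daskalopoulos and Huisken \cite{DH} and by Choi and Daskalopoulos \cite{CD}. The tangent cone at infinity moves, and it determines the lifespan, which is often finite. In $\Hy$ the ideal boundary can be held fixed and the flow is then immortal. Flows of this kind, starting from minimal surfaces, appear in the work of Fischetti and Wiseman \cite{FW} on holographic entanglement entropy.

Section \ref{sec:prelim} collects the results that we quote. In Section \ref{sec:anchored} we construct the largest weak flow. Star-shaped hypersurfaces are treated in Section \ref{sec:star}. Section \ref{sec:reflection} contains the reflection argument and completes the proofs of Theorems \ref{thm:smooth} and \ref{thm:weak}. Theorem \ref{thm:two} is proved in Section \ref{sec:two}. In Section \ref{sec:examples} we exhibit non-trivial profiles, and a hypersurface from which two different complete smooth flows emanate.

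\section{Preliminaries}\label{sec:prelim}

For a smooth function $\eta$ with $\nabla\eta\neq0$ put $H[\eta]=\dive(\nabla\eta/|\nabla\eta|)$. The level sets of such a function $u$ move by \eqref{eq:flow} precisely when
\begin{equation}\label{eq:level}
H[u]=|\nabla u|.
\end{equation}
Following \cite{HI1}, a locally Lipschitz function $u$ on an open set $U$ is a \emph{weak solution} if
\begin{equation}\label{eq:weak}
\int_G|\nabla u|+u|\nabla u|\leq\int_G|\nabla\tilde u|+\tilde u|\nabla u|
\end{equation}
for every locally Lipschitz $\tilde u$ such that $G=\{\tilde u\neq u\}\Subset U$. We write $r$ for the distance to a point $o$. The following facts are from \cite[Sections 1--3]{HI1}; see in particular Theorems 2.1, 2.2 and 3.1 and Lemmas 2.3, 3.4 and 3.5 there. Expanding spheres serve as the subsolution required in \cite[Theorem 3.1]{HI1}.

\begin{thm}[Huisken--Ilmanen]\label{thm:HI}
\leavevmode
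\begin{enumerate}[(i)]
\item Smooth solutions of \eqref{eq:level} are weak solutions. If $u$ is a weak solution, then so are $u+T$ and $\min(u,T)$ for $T\in\R$. A locally uniform limit of weak solutions with locally uniform Lipschitz bounds is a weak solution.
\item If $u,v$ are weak solutions on $U$ and $\{v>u\}\Subset U$, then $v\leq u$.
\item For a non-empty, bounded, smooth open set $E\subset\Hy$ there is a unique proper, locally Lipschitz function $u_E\geq0$ which vanishes on $\bar E$ and is a weak solution outside $\bar E$. Almost everywhere,
\begin{equation}\label{eq:HIgrad}
|\nabla u_E(x)|\leq\sup_{\del E\cap B_1(x)}H_++c(n).
\end{equation}
\item Let $o\in E\Subset B_{r_0}(o)$ and $\beta=n\log(\sinh r/\sinh r_0)$. Outside $E$, the function $u_E$ is the locally uniform limit, along a sequence $\e\to0$, $L\to\infty$, of smooth solutions $u^\e$ of
\begin{equation}\label{eq:reg}
\dive\frac{\nabla u^\e}{\sqrt{\e^2+|\nabla u^\e|^2}}=\sqrt{\e^2+|\nabla u^\e|^2}
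\end{equation}
on $\{\beta\leq L\}\setminus E$, with $u^\e=0$ on $\del E$ and $u^\e=L-2$ on $\{\beta=L\}$. They satisfy $u^\e\geq\beta-2$ on $\{0\leq\beta\leq L\}$.
\end{enumerate}
\end{thm}

Equation \eqref{eq:reg} says that $(x,x')\mapsto u^\e(x)-\e x'$ is a smooth solution of \eqref{eq:level} in $\Hy\times\R$.

\begin{thm}[Gerhardt \cite{Gerhardt}]\label{thm:Gerhardt}
If a smooth closed hypersurface of $\Hy$ is a radial graph around $o$ and has $H>0$, then it is the initial value of a smooth solution of \eqref{eq:flow} on $[0,\infty)$ consisting of radial graphs around $o$.
\end{thm}

In the next statement $Q_\rho=B_\rho\times(-\rho^2,0]$ is a Euclidean parabolic cylinder, the norms are parabolic, and $\alpha\in(0,1)$ is fixed.

\begin{thm}[Wang {\cite[Corollary 1.2]{Wang}}]\label{thm:Wang}
Let $F(D^2\Psi,D\Psi,\Psi)$ be continuous and non-decreasing in $D^2\Psi$. Let $\Psi_0$ be a smooth solution of $\Psi_t=F$ on $\bar Q_1$, and suppose that $F$ is smooth and uniformly elliptic on a neighbourhood of the $2$-jets of $\Psi_0$. For every small $\delta>0$ there are $\mu,C>0$ such that every solution with $|\Psi-\Psi_0|\leq\mu$ in $Q_1$ satisfies
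\[
\|\Psi-\Psi_0\|_{C^2(Q_{1/2})}\leq\delta,\qquad\|\Psi-\Psi_0\|_{C^{2,\alpha}(Q_{1/2})}\leq C.
\]
The constants do not depend on the values of $F$ outside that neighbourhood.
\end{thm}

We shall use weak solutions mainly through the following viscosity property.

\begin{lemma}\label{lem:touch}
Let $u$ be a weak solution near $x_0$, and let $\eta$ be smooth with $\nabla\eta(x_0)\neq0$. If $u-\eta$ has a local maximum at $x_0$, then $H[\eta]\geq|\nabla\eta|$ at $x_0$. If it has a local minimum, then $H[\eta]\leq|\nabla\eta|$ at $x_0$.
\end{lemma}

\begin{proof}
After changing $\eta$ by a constant and a term of fourth order, the extremum is strict on a small closed ball and its value is zero. Let $0<\e<1$ be small. For a maximum put $g=u-\eta+\e$ and $G=\{g>0\}$. For a minimum put $g=u-\eta-\e$ and $G=\{g<0\}$. Both sets are taken inside the ball. Then $|g|\leq\e$ on $G$, and $G$ shrinks to $x_0$ as $\e\to0$. With $\tilde u=u-g$ on $G$, \eqref{eq:weak} reads
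\[
\int_G(1+g)|\nabla u|\leq\int_G|\nabla\eta|.
\]
Since $|\nabla u|\geq|\nabla\eta|+\ip{\nabla g}{\nabla\eta}/|\nabla\eta|$, integration by parts gives
\[
\int_Gg\Big(|\nabla\eta|-\big(1+\tfrac g2\big)H[\eta]\Big)\leq0.
\]
Divide by $\int_G|g|$ and let $\e\to0$.
\end{proof}

\section{Weak and Anchored Solutions}\label{sec:anchored}

\begin{defn}\label{def:flow}
A \emph{weak flow from $\Omega$} is a continuous function $v\colon\Hy\to[0,\infty)$ which vanishes on $\bar\Omega$ and is a weak solution outside $\bar\Omega$. It is \emph{anchored} if $\del_\infty\{v\leq t\}=\Lambda$ for all $t\geq0$.

A \emph{smooth flow from $\Omega$} on $(0,T)$ is a family $\Omega_t=\{v<t\}$, where $v\colon\Hy\to[0,T]$ is continuous, $\{v=0\}=\bar\Omega$, and $v$ is a smooth solution of \eqref{eq:level} on $\{0<v<T\}$.
\end{defn}

For bounded $\Omega$, being anchored is the same as being proper.

\begin{rem}\label{rem:trunc}
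If $v$ is the arrival time of a smooth flow and $0<T'<T$, then $\min(v,T')$ satisfies the conclusion of Lemma \ref{lem:touch} outside $\bar\Omega$. Only points of $M_{T'}$ need comment. No smooth function touches from below at such a point. If $\eta$ touches from above, then $\nabla\eta=\lambda\nabla v$ with $0\leq\lambda\leq1$, and locally $\{\eta<T'\}\subset\Omega_{T'}$. Hence $H[\eta]\geq H[v]=|\nabla v|\geq|\nabla\eta|$ if $\lambda\neq0$.
\end{rem}

\begin{lemma}\label{lem:barriers}
Let $v$ be a weak flow from $\Omega$.
\begin{enumerate}[(i)]
\item If $E\subset\Omega$ is bounded, smooth and non-empty, then $v\leq u_E$.
\item If $v$ is anchored and $K\supset\Omega$ is closed and convex, then
\[
v\geq n\log\cosh\dist(\cdot,K).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $T,\e>0$ the set $\{\min(v,T)>u_E+\e\}$ is relatively compact in $\Hy\setminus\bar\Omega$. It is therefore empty by Theorem \ref{thm:HI}.

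(ii) Let $P^+$ be an open half-space disjoint from $\Omega$, with boundary $P$. The function $b=n\log\cosh\dist(\cdot,P)$ solves \eqref{eq:level} in $P^+$. Since $K$ has a supporting hyperplane at each nearest point, it suffices to show that $v\geq b$ in $P^+$. Translating $P^+$ slightly into itself, we may assume that its ideal boundary misses $\Lambda$. Then $\{v\leq T\}\cap P^+$ is bounded. Thus $\{\min(b,T)>v+\e\}\Subset P^+$, and this set is empty as before.
\end{proof}

Every point of $D$ has a neighbourhood in the closed ball which is a half-space disjoint from $\Omega$. So the closed convex hull of $\Omega$ has ideal boundary $\Lambda$. From now on $K$ and $d$ are as in Theorem \ref{thm:weak}.

\begin{prop}\label{prop:largest}
There is a largest weak flow $u$ from $\Omega$. It is anchored, and it is the locally uniform limit of functions $u_E$ with $E\subset\Omega$. We have
\begin{equation}\label{eq:lower}
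u\geq n\log\cosh d.
\end{equation}
If $\Omega$ is thick in $K$ with constants $a,A$, then
\begin{equation}\label{eq:thick}
|u-nd|\leq c(n,a,A).
\end{equation}
\end{prop}

\begin{proof}
Fix $o\in\Omega$. By rounding corners, choose smooth open sets $E_j$ with
\[
\Omega\cap B_j(o)\subset E_j\subset\Omega\cap B_{j+1}(o).
\]
The functions $u_{E_j}$ decrease by Lemma \ref{lem:barriers}(i), and they are locally uniformly Lipschitz by \eqref{eq:HIgrad}. Their limit $u$ is a weak flow from $\Omega$, and it is the largest one by Lemma \ref{lem:barriers}(i). Lemma \ref{lem:barriers}(ii), applied to $u_{E_j}$, gives \eqref{eq:lower}. Hence $\{u\leq t\}$ lies within bounded distance of $K$, so $u$ is anchored. If $\Omega$ is thick, every point is within distance $d+A$ of the centre of a ball of radius $a$ in $\Omega$. Comparison with the flow from this ball gives $u\leq\max\{0,n\log(\sinh(d+A)/\sinh a)\}$.
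\end{proof}

\section{Star-shaped Hypersurfaces}\label{sec:star}

We use the Poincar\'e ball centred at $o\in\Omega$ and write its points as $e^s\theta$, with $s<0$ and $\theta\in\Sp^n$. The metric is $\vt(s)^2(ds^2+g_{\Sp^n})$, where
\[
\vt(s)=\sinh r=\frac1{\sinh(-s)}.
\]
Put $\lambda(s)=\cosh r=\coth(-s)$, so that $\lambda'=\vt^2$. For a radial graph $s=\vp(\theta)$ let
\[
W=\sqrt{1+|\nabla\vp|^2},\qquad a^{ij}=g_{\Sp^n}^{ij}-\frac{\vp^i\vp^j}{W^2},\qquad N[\vp]=n\lambda(\vp)-a^{ij}\vp_{ij},
\]
with derivatives taken on the round sphere. The mean curvature and the support function $w=\ip{\sinh r\,\del_r}{\nu}$ are
\[
H=\frac{N[\vp]}{\vt W},\qquad w=\frac\vt W,
\]
and \eqref{eq:flow} becomes
\begin{equation}\label{eq:radial}
\vp_t=\frac{W^2}{N[\vp]}.
\end{equation}

\begin{lemma}\label{lem:star}
The set $\Omega$ is star-shaped with respect to every point of $B_a(o)$ if and only if $w\geq\sinh a$ on $M_0$. In this case $M_0$ is the graph of a smooth function $\vp_0<0$ on $D$, whose extension by zero is continuous on $\Sp^n$.
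\end{lemma}

\begin{proof}
The number $w(x)$ is the hyperbolic sine of the signed distance from $o$ to the hyperplane tangent to $M_0$ at $x$. So $w\geq\sinh a$ means that $B_a(o)$ lies on the inner side of all these hyperplanes, which is necessary for star-shapedness. It is sufficient because then $B_a(o)\subset\Omega$, and rays from points of $B_a(o)$ can only cross $M_0$ transversally and outwards.

The ray from $o$ to $\xi\in D$ leaves $\Omega$, so it crosses $M_0$ exactly once. Let $\xi\in\Lambda$, let $x$ lie on the ray from $o$ to $\xi$, and let $x_k\in\Omega$ tend to $\xi$. For large $k$ the geodesic from $x_k$ through $x$ goes on to meet $B_a(o)$, so $x\in\Omega$. Since $\Omega$ is open, $\vp_0$ tends to $0$ at $\del D$.
\end{proof}

For the rest of this section we assume that $w\geq w_0>0$ and $H\geq0$ on $M_0$.

\begin{lemma}\label{lem:approx}
There are smooth functions $\vp^k_0<0$ on $\Sp^n$ whose graphs have $H>0$ and $w\geq w_0$, and numbers $c_k\downarrow0$, such that
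\[
|\vp_0^k-\vp_0|\leq c_k\ \text{ on }\Sp^n,\qquad\vp_0^k=\vp_0+\tfrac12c_k\ \text{ on }\{\vp_0\leq-c_k\}.
\]
\end{lemma}

\begin{proof}
Choose regular values $-c_k\uparrow0$ of $\vp_0$ with $\vt(-c_k/2)\geq w_0$. Fix $k$. Choose $0<\delta_0<c_k/2$ such that $\nabla\vp_0\neq0$ on the compact set $Z=\{0\leq\vp_0+c_k\leq\delta_0\}$. For $0<\delta<\delta_0$ let $\chi$ be the smooth function with $\chi(\sigma)=\sigma$ for $\sigma\leq0$,
\[
\chi'(\sigma)=\big(1+e^{-\cot(\pi\sigma/\delta)}\big)^{-1}\quad\text{for }0<\sigma<\delta,
\]
and $\chi'=0$ on $[\delta,\infty)$. Then $-\chi''\geq\delta^{-1}\chi'(1-\chi')$. Put
\[
\vp^k_0=\chi(\vp_0+c_k)-\tfrac12c_k.
\]
Where $\vp_0+c_k\geq\delta$, the graph is part of a geodesic sphere with $w\geq w_0$. Elsewhere $\vp^k_0\geq\vp_0$ and $|\nabla\vp_0^k|\leq|\nabla\vp_0|$, so again $w\geq w_0$. Since $\lambda$ is strictly increasing, $N[\vp_0^k]>N[\vp_0]\geq0$ on $\{\vp_0\leq-c_k\}$.

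It remains to check that $N[\vp^k_0]>0$ on $Z$. For $0\leq p\leq1$ put
\[
Q(\theta,p)=n\lambda(-c_k/2)-p\,a^{ij}(p\nabla\vp_0)\,(\vp_0)_{ij}.
\]
On $Z$ this smooth function is positive for $p=0$ and for $p=1$. Hence $Q>-Cp(1-p)$, with $C$ independent of $\delta$. Therefore, for small $\delta$,
\[
N[\vp_0^k]\geq Q(\theta,\chi')-\chi''\frac{|\nabla\vp_0|^2}{1+|\nabla\vp_0|^2}>0\quad\text{on }Z.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:exist}
Assertion {\rm(i)} of Theorem \ref{thm:smooth} holds. The leaves sweep out $\Hy\setminus\bar\Omega$ and satisfy $w\geq w_0$ and $Hw\geq w_0\sqrt{2nt}$.
\end{prop}

\begin{proof}
Let $\vp=\vp^k$ be the solution of \eqref{eq:radial} on $\Sp^n\times[0,\infty)$ with initial value $\vp_0^k$, given by Theorem \ref{thm:Gerhardt}. Its arrival time is the proper weak solution from the enclosed domain. We derive estimates which are independent of $k$.

\emph{Speed.} Since $X=\sinh r\,\del_r$ has covariant derivative $\cosh r\cdot{\rm id}$, on the evolving hypersurfaces we have
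\[
\del_tw=\frac{\cosh r}H+\frac{\ip X{\nabla H}}{H^2},\qquad\Delta w=\ip X{\nabla H}+H\cosh r-|A|^2w.
\]
Thus $(\del_t-H^{-2}\Delta)w=H^{-2}|A|^2w$, and $w\geq w_0$ is preserved. As in \cite{HI2}, we next consider $q=1/(Hw)=\vp_t$. Differentiating \eqref{eq:radial} in time gives
\[
q_t=\frac{q^2}{W^2}a^{ij}q_{ij}+b^iq_i-nw^2q^3
\]
with smooth $b^i$. By the maximum principle,
\begin{equation}\label{eq:speed}
0<q\leq\frac1{w_0\sqrt{2nt}},\qquad0\leq\vp-\vp_0^k\leq\frac1{w_0}\sqrt{\frac{2t}n}.
\end{equation}

\emph{Local bounds.} Each $\xi\in D$ has a half-space neighbourhood which misses the initial domains for all large $k$. By Lemma \ref{lem:barriers}(ii), $\vp$ is therefore bounded away from $0$ on compact subsets of $D\times[0,\infty)$. On such sets $W\leq\vt(\vp)/w_0$ is bounded. So is $H$, by \eqref{eq:HIgrad}, because the initial hypersurfaces converge locally smoothly to $M_0$. Hence
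\begin{equation}\label{eq:m}
m:=\vt H=\frac Wq=\frac{n\lambda(\vp)}W-\dive\frac{\nabla\vp}W
\end{equation}
is locally bounded. The elliptic estimates \cite[Theorems 13.1 and 9.11]{GT} now bound $\vp(\cdot,t)$ in $W^{2,p}_{\rm loc}(D)$ for all $p<\infty$, uniformly on bounded intervals $[0,T]$. Interpolation with \eqref{eq:speed} bounds $\nabla\vp$ in a H\"older norm in space and time.

\emph{Higher regularity.} On compact subsets of $D\times(0,\infty)$, $m$ is also bounded away from $0$ by \eqref{eq:speed}. Differentiate \eqref{eq:m} in time and insert $\nabla q=m^{-1}\nabla W-m^{-2}W\nabla m$. This gives
\[
m_t=\nabla_i\Big(\frac{a^{ij}}{m^2}m_j-\frac{a^{ij}}{mW}W_j\Big)+B^im_i+B_0,
\]
where $|B^i|\leq C$ and $|B_0|\leq C(1+|\nabla W|)$. As $\nabla W$ is bounded in every $L^p$, the De Giorgi--Nash estimate \cite[Chapter III, Theorem 10.1]{LSU} gives a H\"older bound for $m$, and hence for $q$. Now
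\[
\vp_t-a^{ij}\vp_{ij}=q+Wm-n\lambda(\vp)
\]
has H\"older continuous coefficients and right hand side. Schauder theory bounds $\vp$ locally in $C^{2,\alpha}$, and then, by differentiating \eqref{eq:radial}, in every $C^l$.

\emph{The limit.} A subsequence converges to a smooth solution $\vp<0$ of \eqref{eq:radial} on $D\times(0,\infty)$ with $\vp_t>0$. By \eqref{eq:speed} and the $W^{2,p}$ bounds, it attains $\vp_0$ in $C^{1,\alpha}_{\rm loc}$. Since $\vp\geq\vp_0$, it tends to $0$ at $\del D$. So the graphs are properly embedded, and they bound domains with ideal boundary $\Lambda$. Comparison with expanding spheres shows that $\vp\to0$ as $t\to\infty$.
\end{proof}

Let $U$ be the arrival time of this solution. It is an anchored weak flow, and it is smooth and positive with $\nabla U\neq0$ outside $\bar\Omega$.

\begin{prop}\label{prop:unique}
Let $v\geq0$ be a continuous function on $\Hy$ which vanishes on $\bar\Omega$ and satisfies the conclusion of Lemma \ref{lem:touch} outside $\bar\Omega$. Then $v\leq U$. If $\del_\infty\{v<T\}=\Lambda$ for some $T>0$, then also $v\geq\min(U,T)$. In particular $U=u$.
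\end{prop}

\begin{proof}
For $\delta\in\R$ let $U_\delta(x)=U(e^{-\delta}x)$. Its level sets are the graphs of $\vp(\cdot,t)+\delta$. Adding $\delta$ changes neither $W$ nor $\vp_t$. Hence, wherever $U_\delta$ is defined and positive,
\begin{equation}\label{eq:dilate}
H[U_\delta]-|\nabla U_\delta|=\frac{N[\vp+\delta]-W^2/\vp_t}{\vt(\vp+\delta)W}=\frac{n\big(\lambda(\vp+\delta)-\lambda(\vp)\big)}{\vt(\vp+\delta)W}.
\end{equation}
This has the sign of $\delta$.

Let $\delta<0$, and suppose that $v-U_\delta$ has a positive supremum on the bounded set $\{|x|<e^\delta\}$. A maximizing sequence subconverges to a point $x_0$ with $v(x_0)>0$. Thus $x_0\notin\bar\Omega$ and $x_0/|x_0|\in D$. Since $U$ tends to infinity at the points of $D$, we have $|x_0|<e^\delta$. Lemma \ref{lem:touch} at $x_0$ then contradicts \eqref{eq:dilate}. Letting $\delta\uparrow0$ gives $v\leq U$.

Let $\delta>0$. Since $e^{-\delta}\Lambda\subset\Omega$, the function $U_\delta$ vanishes on $\bar\Omega$ and on a neighbourhood of $\Lambda$ in the closed ball. Let $k\colon[0,\infty)\to[0,T)$ be smooth, with $k(0)=0$ and $0<k'\leq1$, and put $\eta=k(U_\delta)$. The set $\{v<\eta\}$ is contained in $\{v<T\}$ and stays away from $\Lambda$, so it is bounded. If it is not empty, then $v-\eta$ attains a negative minimum at a point where $U_\delta>0$. There
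\[
H[\eta]=H[U_\delta]>|\nabla U_\delta|\geq|\nabla\eta|,
\]
contrary to Lemma \ref{lem:touch}. Hence $v\geq k(U_\delta)$. Now let $\delta\downarrow0$ and $k\to\min(\cdot,T)$.
\end{proof}

\section{Aleksandrov Reflection and Regularity}\label{sec:reflection}

We return to an arbitrary $\Omega$ and to the function $u$ of Proposition \ref{prop:largest}. In this section constants depend only on $n$, and on the order of the derivatives involved, unless stated otherwise.

\subsection{Notation}
A \emph{chart} is an identification of $\Hy$ with the upper half-space $\{(z,y)\colon z\in\R^n,\ y>0\}$ such that
\[
K\cap\{|z|^2+y^2<20^2\}=\emptyset.
\]
Every point of $D$ is the origin of a chart. For every geodesic ray normal to $K$ there is an \emph{adapted} chart, in which the ray is $\{(0,y)\colon y\leq20\}$. Along the ray we then have $y=20e^{-d}$.

We now write $s=\log y$. Consider a graph $s=\vp(z)$ with downward normal, and put
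\begin{gather*}
y=e^\vp,\qquad W^2=1+y^2|D\vp|^2,\qquad a^{ij}=\delta_{ij}-\frac{y^2\vp_i\vp_j}{W^2},\\
N=n+y^2a^{ij}(\vp_{ij}+\vp_i\vp_j).
\end{gather*}
Its Weingarten map and mean curvature are
\begin{equation}\label{eq:Weingarten}
h^i_j=\frac1W\big(\delta^i_j+y^2a^{ik}(\vp_{kj}+\vp_k\vp_j)\big),\qquad H=\frac NW,
\end{equation}
and \eqref{eq:flow} becomes
\begin{equation}\label{eq:horo}
\vp_t=-\frac{W^2}N.
\end{equation}
The horospheres $\vp=-t/n$ form a solution. Its arrival time is $-ns$.

\subsection{Reflecting the regularized flow}

\begin{lemma}\label{lem:reflect}
On each compact subset of $\{d>1\}$, the function $u$ is a uniform limit of smooth solutions $u^\e$ of \eqref{eq:reg}, $\e\to0$, with the following property. Let $P$ be a hyperplane which bounds an open half-space $P^+\subset\{d\geq1\}$, and let $\mathbf n$ be its normal pointing into $P^+$. Then $\ip{\nabla u^\e}{\mathbf n}>0$ at all points of $P$ in the compact set.
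\end{lemma}

\begin{proof}
By Proposition \ref{prop:largest}, it suffices to approximate $u_E$, $E\subset\Omega$, in this way. Take the functions $u^\e$ of Theorem \ref{thm:HI}(iv), and let $B=\{\beta<L\}$. This is a ball centred at $o\in E$. We have $u_E\geq n\log\cosh1$ on $\{d\geq1\}$, and $u^\e\geq\beta-2>0$ outside a fixed compact set. So, far enough along the sequence,
\begin{equation}\label{eq:positive}
u^\e>0\quad\text{on }\bar B\cap\{d\geq1\}.
\end{equation}
At an interior critical point \eqref{eq:reg} gives $\Delta u^\e=\e^2>0$. Hence $u^\e<L-2$ in $B\setminus E$.

Let $\mathcal R$ be the reflection in $P$. Since $o\notin\overline{P^+}$, it maps $\bar B\cap P^+$ into $B$. Consider $\omega=u^\e-u^\e\circ\mathcal R$ on
\[
G=(B\cap P^+)\setminus\mathcal R(\bar E).
\]
Both terms solve \eqref{eq:reg}, so $\omega$ solves a linear elliptic equation without a term of order zero. It vanishes on $P$. At any other point $x\in\del G$, either $x\in\del B$ and $u^\e(x)=L-2>u^\e(\mathcal Rx)$, or $\mathcal Rx\in\del E$ and $\omega(x)>0$ by \eqref{eq:positive}. Every component of $G$ is bounded and therefore has such boundary points. The strong maximum principle gives $\omega>0$ in $G$, and Hopf's lemma gives $2\ip{\nabla u^\e}{\mathbf n}=\ip{\nabla\omega}{\mathbf n}>0$ on $P\cap B$.
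\end{proof}

Fix a chart, and let $|z|\leq3$ and $y\leq1$. For $|e|\leq1$, the hemisphere through $(z,y)$ with centre $(z+e,0)$ lies in the half-ball of radius $6$. There $d\geq\log(20/6)>1$. The inner normal of the hemisphere at $(z,y)$ has the direction $(e,-y)$. So Lemma \ref{lem:reflect} gives
\begin{equation}\label{eq:coneeps}
|D_zu^\e|<-\del_su^\e
\end{equation}
on any given compact part of this region. In the limit, for $|z|,|z'|\leq3$ and $s,s'\leq0$,
\begin{equation}\label{eq:cone}
s'-s\geq|z'-z|\quad\Longrightarrow\quad u(z',s')\leq u(z,s).
\end{equation}

\subsection{Flatness and smoothness}
The relation \eqref{eq:cone} controls the shape of the leaves. We show next that it also controls their average speed.

\begin{lemma}\label{lem:flat}
There are constants $s_*<0$ and $c$ such that the following holds in every chart. If $|z_0|\leq2$, $s_0\leq s_*$ and $y_0=e^{s_0}$, then
\[
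|u(z,s)-u(z_0,s_0)+n(s-s_0)|\leq cy_0\quad\text{for }|z-z_0|\leq2y_0,\ |s-s_0|\leq2.
\]
\end{lemma}

\begin{proof}
Put $p(z)=|z-z_0|^2/y_0$. For $\sigma\leq s_0+4$ define
\[
m_+(\sigma)=\max_{|z-z_0|\leq2y_0}u(z,\sigma+p(z)),\qquad m_-(\sigma)=\min_{|z-z_0|\leq2y_0}u(z,\sigma-p(z)).
\]
These functions are continuous and non-increasing. We have $p(z)\geq|z-z_0|$ when $|z-z_0|\geq y_0$. So \eqref{eq:cone} shows that both extrema are attained at points with $|z-z_0|\leq y_0$, and that
\begin{equation}\label{eq:sandwich}
u(z_0,\sigma+y_0)\leq m_-(\sigma)\leq u(z_0,\sigma)\leq m_+(\sigma)\leq u(z_0,\sigma-y_0).
\end{equation}
On the graphs of $\sigma\pm p$ we have $y\leq cy_0$, $|Dp|\leq4$ and $|D^2p|\leq c/y_0$. By \eqref{eq:Weingarten} they satisfy
\[
|H/W-n|\leq\delta:=cy_0,
\]
and we may assume that $\delta<1$.

Let $g$ be smooth with $g'<0$. The function $\eta=g(s\mp p(z))$ has these graphs as level sets, and $|\nabla\eta|=|g'|W$. If $m_+-g$ has a local maximum, then so has $u-g(s-p)$, and Lemma \ref{lem:touch} gives $|g'|\leq n+\delta$ at that point. In the same way, $|g'|\geq n-\delta$ at a local minimum of $m_--g$. We claim that, for $\sigma_1<\sigma_2\leq s_0+4$,
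\begin{equation}\label{eq:slopes}
\begin{aligned}
m_+(\sigma_1)-m_+(\sigma_2)&\leq(n+\delta)(\sigma_2-\sigma_1),\\
m_-(\sigma_1)-m_-(\sigma_2)&\geq(n-\delta)(\sigma_2-\sigma_1).
\end{aligned}
\end{equation}

Suppose that $m_+(\sigma_1)-m_+(\sigma_2)>b(\sigma_2-\sigma_1)$ with $b>n+\delta$. Take any $\sigma_0<\sigma_1$. Choose $g$ with $g'\leq-b$, with $g'=-b$ on $[\sigma_1,\sigma_2]$, and with $g(\sigma_0)-g(\sigma_1)>m_+(\sigma_0)-m_+(\sigma_1)$. Then $m_+-g$ is larger at $\sigma_1$ than at $\sigma_0$ and $\sigma_2$. It thus has an interior maximum, a contradiction.

Suppose that $m_-(\sigma_1)-m_-(\sigma_2)<b(\sigma_2-\sigma_1)$ with $0<b<n-\delta$. By \eqref{eq:lower} and \eqref{eq:sandwich}, $m_-(\sigma)\to\infty$ as $\sigma\to-\infty$. So there is $\sigma_0<\sigma_1$ with $m_-(\sigma_0)>m_-(\sigma_1)$. Choose $g$ with $-b\leq g'<0$, with $g'=-b$ on $[\sigma_1,\sigma_2]$, and with $g(\sigma_0)-g(\sigma_1)<m_-(\sigma_0)-m_-(\sigma_1)$. Then $m_--g$ has an interior minimum, again a contradiction.

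Together, \eqref{eq:sandwich} and \eqref{eq:slopes} give the assertion for $z=z_0$ and $|s-s_0|\leq3$. The general case follows, since $u(z_0,s+2y_0)\leq u(z,s)\leq u(z_0,s-2y_0)$.
\end{proof}

\begin{prop}\label{prop:smooth}
After decreasing $s_*$, the following holds in every chart. Near each point of $\{|z|\leq2,\ s\leq s_*\}$ the function $u$ is smooth and $\del_su<0$. The function $\vp$ defined by $u(z,\vp(z,t))=t$ solves \eqref{eq:horo}, and
\begin{equation}\label{eq:scale}
\big|D_z^k\del_t^l\big(\vp+\tfrac tn\big)\big|\leq c\,y^{1-k}\qquad\text{for }k+l\geq1,\quad y=e^\vp.
\end{equation}
\end{prop}

\begin{proof}
Fix a point $(z_0,s_0)$ of this set. Apply the isometry $(z,s)\mapsto((z-z_0)/y_0,s-s_0)$ and subtract $u(z_0,s_0)$. By Lemma \ref{lem:flat}, we then have $|u+ns|\leq cy_0$ on the box $\{|z|\leq2,\ |s|\leq2\}$. By Lemma \ref{lem:reflect} and \eqref{eq:coneeps}, on this box $u$ is a uniform limit of solutions $u^\e$ of \eqref{eq:reg} with
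\[
\del_su^\e<0,\qquad|u^\e+ns|\leq2cy_0,\qquad\e\leq y_0.
\]
The equation
\[
u^\e\big(z,\Psi^\e(z,x',t)\big)=t+\e x'
\]
therefore defines a smooth function $\Psi^\e$ for $|z|,|x'|,|t|\leq1$, with $|\Psi^\e+t/n|\leq cy_0$.

The graphs of $\Psi^\e$ move by inverse mean curvature in $\Hy\times\R$. Thus $\Psi^\e$ solves an equation
\[
\Psi_t=-\tilde W^2/\tilde N,\qquad\tilde N>0,
\]
in $n+1$ space variables, and this equation does not contain $\e$. Here
\[
\tilde W^2=1+e^{2\Psi}|D_z\Psi|^2+\Psi_{x'}^2,\qquad\tilde N=n+\tilde a^{ij}(\Psi,D\Psi)\Psi_{ij}+\tilde b(\Psi,D\Psi),
\]
where the coefficients are smooth, $(\tilde a^{ij})$ is positive definite and $\tilde b(\Psi,0)=0$. For functions independent of $x'$ the equation reduces to \eqref{eq:horo}.

Choose $L>1+\sup|\Psi^\e_t|$. Put $F=\max(-\tilde W^2/\tilde N,-L)$ where $\tilde N>0$, and $F=-L$ elsewhere. Then $F$ satisfies the hypotheses of Theorem \ref{thm:Wang} with $\Psi_0=-t/n$, and near the jets of $\Psi_0$ it does not depend on $L$. We apply that theorem on $B_1\times(-\frac78,\frac18]$. If $s_*$ is sufficiently negative, we obtain a uniform $C^{2,\alpha}$ bound for $\Psi^\e$ on $B_{1/2}\times(-\frac18,\frac18]$, together with $\tilde N\geq n/2$.

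A subsequence converges. As $\Psi^\e$ depends only on $z$ and $t+\e x'$, the limit $\vp$ does not depend on $x'$. It solves \eqref{eq:horo} with $N\geq n/2$, and
\[
u(z,\vp(z,t))=t,\qquad|\vp+t/n|\leq cy_0.
\]
By Schauder theory $\vp$ is smooth, with interior bounds for all derivatives. The function $\vp(0,\cdot)$ changes sign and $\vp_t<0$. So the graphs foliate a neighbourhood of the origin, on which $u$ is smooth with $\del_su<0$, and $\vp(0,0)=0$. Finally, $\vp+t/n$ is the difference of two solutions. It therefore solves a homogeneous linear parabolic equation whose coefficients are bounded in every $C^l$, and all its derivatives at the origin are bounded by $cy_0$. In the original coordinates this is \eqref{eq:scale}.
\end{proof}

\subsection{The limit at infinity}
The bounds \eqref{eq:scale} degenerate as $y\to0$. We improve them by compressing time to a finite interval, on which the equation is uniformly parabolic.

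By \eqref{eq:scale} we may decrease $s_*$ once more so that $\vp_t\leq-1/(2n)$ and $n/2\leq N\leq2n$. Put $t_1=u(0,s_*-2)$. By \eqref{eq:cone} and \eqref{eq:lower}, $\vp(z,t)$ is defined for all $|z|\leq2$ and $t\geq t_1$, and $|D\vp|\leq1$. Let
\begin{equation}\label{eq:psi}
\tau=-e^{-2(t-t_1)/n}\in[-1,0),\qquad\psi(z,\tau)=\vp(z,t)+\frac{t-t_1}n,
\end{equation}
so that $y^2=-\tau e^{2\psi}$.

\begin{prop}\label{prop:infinity}
The function $\psi$ is bounded by $c$. It extends smoothly to $\{|z|\leq1\}\times[-\frac12,0]$, and there each of its derivatives is bounded by a constant independent of $\Omega$ and of the chart.
\end{prop}

\begin{proof}
We have $|\psi-(s_*-2)|\leq2$ at $t=t_1$, and $|\del_t\psi|\leq cy\leq ce^{-(t-t_1)/(2n)}$. Thus $\psi$ is bounded, and $y$ is comparable to $|\tau|^{1/2}$. Since
\[
\vp_t+\frac1n=\frac{N-nW^2}{nN},\qquad\frac{d\tau}{dt}=\frac2n|\tau|,
\]
equation \eqref{eq:horo} becomes
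\begin{equation}\label{eq:compressed}
\psi_\tau=\frac{e^{2\psi}}{2N}\Big(a^{ij}(\psi_{ij}+\psi_i\psi_j)-n|D\psi|^2\Big).
\end{equation}
The matrix $e^{2\psi}a^{ij}/(2N)$ is uniformly positive definite. It is a smooth function of the bounded quantities $\psi$, $y\vp_i$ and $y^2\vp_{ij}$. By \eqref{eq:scale}, each of these quantities has $z$-derivatives bounded by $c$ and $t$-derivative bounded by $cy$. Its $\tau$-derivative is then bounded by $c|\tau|^{-1/2}$. So the matrix is Lipschitz in $z$ and $\frac12$-H\"older in $\tau$, uniformly up to $\tau=0$.

The first order terms in \eqref{eq:compressed} are bounded. Interior parabolic $L^p$ estimates therefore give a H\"older bound for $D\psi$, and Schauder estimates then give a $C^{2,\alpha}$ bound for $\psi$; see \cite[Chapter IV]{LSU}. Both hold up to any final time $\tau<0$, with constants independent of that time. Since $y^2=-\tau e^{2\psi}$, the right hand side of \eqref{eq:compressed} is a smooth function of $(\tau,\psi,D\psi,D^2\psi)$ wherever $N>0$, including at $\tau=0$. Its derivative with respect to $\psi_{ij}$ is $ne^{2\psi}W^2a^{ij}/(2N^2)$, which is uniformly positive definite. Differentiating the equation gives the remaining bounds.
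\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
The function $u$ was constructed in Proposition \ref{prop:largest}.

(i) Let $d(x)>R$, and take a chart adapted to the normal ray through $x$. Then $x=(0,y)$ with $y=20e^{-d(x)}$. If $R=R(n)$ is large, $x$ lies in the region covered by Proposition \ref{prop:infinity}. There $D\vp$ and $D^2\vp$ are bounded, so \eqref{eq:Weingarten} gives $|\kappa_i-1|\leq cy^2$.

(ii) Take a chart whose origin is a given point of $D$, and put $\rho=e^{-(u-t_1)/n}$. By \eqref{eq:psi},
\[
y=\rho\,e^{\psi(z,-\rho^2)}.
\]
By the inverse function theorem, $\rho$ is a smooth function of $(z,y)$ up to $y=0$, and $\del_y\rho>0$ there. The hyperbolic metric multiplied by $e^{-2u/n}$ equals $e^{-2t_1/n-2\psi}(|dz|^2+dy^2)$, which is smooth up to the boundary. Its restriction to $M_t$ is $e^{-2t/n}g_t$, and this converges smoothly to
\begin{equation}\label{eq:gamma}
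\gamma=e^{-2t_1/n-2\psi(z,0)}|dz|^2.
\end{equation}

(iii) Here the constants may also depend on $a$ and $A$. By \eqref{eq:thick}, for large $t$ the set $\{u\geq t\}$ lies in $\{d>R\}$, and $|d-t/n|\leq c$ on $M_t$. So $M_t$ is a regular level set, and (i) gives the curvature estimate. In $\{d>R\}$, the function $u$ increases strictly to infinity along each normal ray, so the ray meets $M_t$ exactly once.

Each $\xi\in D$ is the endpoint of a normal ray, namely the one starting at the point of $K$ which minimizes the Busemann function of $\xi$. In an adapted chart $0\leq t_1\leq c$ by \eqref{eq:thick}. Thus \eqref{eq:gamma} shows that $\xi$ is the centre of a closed coordinate ball in $D$ on which $\gamma$ is uniformly equivalent to $|dz|^2$, with uniform bounds on each derivative. Hence $\gamma$ is complete and has bounded geometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
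Assertion (i) is Proposition \ref{prop:exist}. Assertion (ii) follows from Proposition \ref{prop:unique}, which applies to weak flows by Lemma \ref{lem:touch} and to smooth flows by Remark \ref{rem:trunc}. Since $U=u$, assertion (iii) follows from Theorem \ref{thm:weak}(ii). Finally, a smooth convex domain other than $\Hy$ lies in a half-space, has $H\geq0$, and is star-shaped with respect to all of its points.
\end{proof}

\section{Two Points at Infinity}\label{sec:two}

In this section $\{\varrho<a\}\subset\Omega\subset K=\{\varrho\leq b\}$, so $\Omega$ is thick in $K$. Dilations no longer give barriers. For uniqueness we use instead that tubes have linear volume growth.

\begin{lemma}\label{lem:calibration}
If $v$ is a weak solution on an open subset of $\Hy$, then there is a measurable vector field $Y$ such that $|Y|\leq1$, $\ip Y{\nabla v}=|\nabla v|$, and $\dive Y=|\nabla v|$ in the sense of distributions.
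\end{lemma}

\begin{proof}
This reformulation is well known, and we recall the argument. On integrable vector fields consider the sublinear functional
\[
p(V)=\int_{\{\nabla v\neq0\}}\frac{\ip{\nabla v}V}{|\nabla v|}+\int_{\{\nabla v=0\}}|V|.
\]
Let $\eta$ be Lipschitz with compact support. Inserting $v+h\eta$ in \eqref{eq:weak} and letting $h\downarrow0$ gives $-\int\eta|\nabla v|\leq p(\nabla\eta)$. By the Hahn--Banach theorem, the functional $\nabla\eta\mapsto-\int\eta|\nabla v|$ has a linear extension dominated by $p$. The bounded vector field $Y$ which represents it has the required properties.
\end{proof}

\begin{prop}\label{prop:twounique}
The function $u$ is the only anchored weak flow from $\Omega$.
\end{prop}

\begin{proof}
Let $v$ be an anchored weak flow. By Lemma \ref{lem:barriers} and Proposition \ref{prop:largest},
\[
n\log\cosh d\leq v\leq u\leq nd+c.
\]
In particular $u-v$ is bounded. As in the proof of \cite[Theorem 2.2]{HI1}, we perturb $v$ by a constant factor. Fix $\e>0$ and put
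\[
\tilde v=(1+\e)v+\e,\qquad\zeta=(u-\tilde v)_+.
\]
On the support of $\zeta$ we have $\e v\leq u-v$. So $v$, $\zeta$ and $d$ are bounded there. Thus the support lies in a tube, and it is disjoint from $\bar\Omega$. The constants $C$ below may depend on $\e$.

Let $X$ and $Y$ be the vector fields of Lemma \ref{lem:calibration} for $u$ and $v$, and put
\[
Z=e^{-\tilde v}\big((\zeta+\tfrac12\zeta^2)Y-\zeta X\big).
\]
Its divergence vanishes almost everywhere on $\{\zeta=0\}$. On $\{\zeta>0\}$ the product rule gives
\begin{align*}
e^{\tilde v}\dive Z&=-\e(\zeta+\tfrac12\zeta^2)|\nabla v|+(1+\zeta)\big(\ip Y{\nabla u}-|\nabla u|+\ip X{\nabla\tilde v}-|\nabla\tilde v|\big)\\
&\leq-\e\zeta|\nabla v|.
\end{align*}
Let $\chi=\chi(\ell)\geq0$ be a Lipschitz function with $\chi=1$ for $|\ell|\leq L$, $\chi=0$ for $|\ell|\geq2L$, and $|\nabla\chi|\leq1/L$. Testing with $\chi^2$ yields
\[
\int\chi^2\zeta|\nabla v|\leq C\int\chi|\nabla\chi|\zeta.
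\]
Testing $\dive X\geq0$ with $\chi^2\zeta^2$ yields
\[
\int\chi^2\zeta|\nabla u|\leq\int\chi^2\zeta|\nabla\tilde v|+\int\chi|\nabla\chi|\zeta^2.
\]
A Busemann function has unit gradient and Laplacian $n$. Hence $n\int\eta\leq\int|\nabla\eta|$ for every Lipschitz $\eta$ with compact support. For $\eta=\chi^2\zeta^2$, the two estimates above give
\[
\int\chi^2\zeta^2\leq C\int\chi|\nabla\chi|\zeta,\qquad\text{and so}\qquad\int\chi^2\zeta^2\leq C\int_{\{\zeta>0\}}|\nabla\chi|^2\leq\frac CL.
\]
Letting $L\to\infty$ shows that $\zeta=0$. Letting $\e\to0$ shows that $u\leq v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Existence and uniqueness are Propositions \ref{prop:largest} and \ref{prop:twounique}. The rays normal to $K$ are the $\varrho$-lines. By Theorem \ref{thm:weak}(iii) and Proposition \ref{prop:smooth}, the late leaves are strictly convex and cross each of these rays once, transversally. In a chart adapted to such a ray, $\varrho=b+\log20-s$ along it, so
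\[
\varrho_t-\frac tn=b+\log20-\frac{t_1}n-\psi(0,\tau).
\]
Here $t_1$ is bounded independently of the ray. By Proposition \ref{prop:infinity}, the right hand side converges to a bounded limit $f$, with error $O(|\tau|)=O(e^{-2t/n})$ uniformly. By \eqref{eq:cyl},
\[
\gamma=\tfrac14e^{2f}(d\ell^2+g_{\Sp^{n-1}}).
\]
The isometries preserving $K$ act transitively on the normal rays. So the adapted charts can be chosen such that the cylindrical metric has the same expression in all of them. Comparison with \eqref{eq:gamma} shows that $f$ is smooth with bounded derivatives. The last assertion is Example \ref{ex:profile}.
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that the flow in Theorem \ref{thm:two} need not approach a family of cylinders.

\begin{example}\label{ex:profile}
Let $K_0$ be the closed convex hull of the axis $\{\varrho=0\}$ and of a point $p$ with $\varrho(p)=L$. Let $d_0=\dist(\cdot,K_0)$, and choose a smooth $\Omega$ with
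\[
\{d_0<1\}\subset\Omega\subset\{d_0<2\}.
\]
Then $\{\varrho<1\}\subset\Omega\subset\{\varrho<L+2\}$. Moreover, $\Omega$ is thick in the convex set $\{d_0\leq2\}$ with $a=1$ and $A=2$. So \eqref{eq:thick} gives $|u-nd_0|\leq c(n)$. On the ray normal to the axis through $p$, we have $d_0\leq\varrho-L$ beyond $p$. On the opposite ray $d_0=\varrho$. Since $f=\lim(\varrho-u/n)$ along each ray, the values of $f$ at two antipodal points of one sphere $\{\ell\}\times\Sp^{n-1}$ differ by at least $L-c(n)$.
\end{example}

The second example shows that the condition on the ideal boundary in Theorem \ref{thm:smooth}(ii) cannot be dropped, even for complete smooth solutions which exist for all time. It is a soliton; for a study of invariant solitons see \cite{RAF}.

\begin{example}\label{ex:nonunique}
In the coordinates \eqref{eq:cyl} we look for a solution of \eqref{eq:level} of the form
\[
v=\tfrac14\big(\ell+F(\varrho)\big),\qquad F(0)=0,\qquad F'=\frac p{\sqrt{1-p^2}\,\cosh\varrho}.
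\]
Its level sets have the normal $\nu=p\,\del_\varrho+\sqrt{1-p^2}\,\del_\ell/\cosh\varrho$, and \eqref{eq:level} holds if
\[
p(\varrho)=\frac1{4\cosh\varrho\,\sinh^{n-1}\!\varrho}\int_0^\varrho\frac{\sinh^{n-1}\!\sigma}{\sqrt{1-p(\sigma)^2}}\,d\sigma.
\]
Since $\int_0^\varrho\sinh^{n-1}\!\sigma\,d\sigma\leq\cosh\varrho\,\sinh^{n-1}\!\varrho$, the right hand side is a contraction on the continuous functions $p\colon[0,\infty)\to[0,\frac12]$. Its fixed point is $C^1$, with $p(0)=0$. So the level sets of $v$ are $C^2$ across the axis. They satisfy the elliptic equation $4H\ip{\del_\ell}\nu=1$ and are therefore smooth. The function $F$ increases to a finite limit $F_\infty$.

Let $\Omega=\{v<0\}$, and let $o$ be the point of the axis with $\ell=\ell_0:=-F_\infty-1$. From $\cosh r=\cosh\varrho\cosh(\ell-\ell_0)$ we find that, on $\del\Omega$,
\[
w=p\sinh\varrho\cosh(\ell-\ell_0)+\sqrt{1-p^2}\,\sinh(\ell-\ell_0)\geq\tfrac12\sinh1.
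\]
Also $H=|\nabla v|>0$. By Lemma \ref{lem:star}, Theorem \ref{thm:smooth} applies to $\Omega$. It gives a smooth flow for all time whose ideal boundary is fixed. The sets $\{v<t\}$ form a second smooth flow from $\Omega$ for all time. Their ideal boundaries are the strictly increasing spherical caps $\{\ell\leq4t-F_\infty\}$.
\end{example}

\end{document}
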